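\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cx}{\mathbb{C}^{\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}[1]{\langle #1 \rangle}
\newcommand{\pair}[2]{( #1 \mid #2 )}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the Furukawa--Ito theorem]{A short proof of the Furukawa--Ito theorem on dual defects of toric varieties}
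\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furukawa and Ito expressed the dual defect of a projective toric variety through a distinguished Cayley decomposition of its set of exponents.
We give a short proof of their theorem, including its minimality statement, by differentiating a kernel vector of the Hessian.
The geometric form of the theorem is recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

For a complex projective variety $X \subset \PP^N$, the hyperplanes tangent to $X$ at smooth points form a subset of $(\PP^N)^{\vee}$ whose closure $X^*$ is the \emph{dual variety}.
The number $\delta_X = N-1-\dim X^*$, with $\dim \emptyset=-1$, is the \emph{dual defect} of $X$.
One calls $X$ \emph{dual defective} or \emph{non-defective} according as $\delta_X>0$ or $\delta_X=0$.

We are concerned with the toric variety $X_A \subset \PP^N$ of a set $A \subset \Z^n$ of $N+1$ lattice points, namely the closure of
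\[
\{\, [t^u]_{u \in A} \mid t \in (\Cx)^n \,\}.
\]
No assumption is made on its singularities.
Write $\lin{A-A}$ for the group generated by the differences of points of $A$.
After a translation and a change of lattice, one can always arrange that $\lin{A-A}=\Z^n$.
For a surjective $\Z$-affine map $\rho : \Z^n \to \Z^m$, we regard $X_{\rho(A)}$ as a subvariety of $X_A$ by identifying it with the closure of
\begin{equation}\label{eq_sub}
\{\, [s^{\rho(u)}]_{u \in A} \mid s \in (\Cx)^m \,\}.
\end{equation}

The systematic study of $X_A^*$ goes back to Gelfand, Kapranov and Zelevinsky \cite{GKZ}.
The sets $A$ with $\delta_{X_A}>0$ are built by the following construction.

\begin{defn}
Let $e_0=0$, and let $e_1,\dots,e_r$ be the unit vectors of $\Z^r$.
The \emph{Cayley sum} of non-empty finite sets $A_0,\dots,A_r \subset \Z^{m}$ is
\[
A_0 * \cdots * A_r = \bigcup_{i=0}^r A_i \times \{e_i\} \subset \Z^{m} \times \Z^r .
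\]
\end{defn}

Di Rocco \cite{DR} classified the smooth dual defective $X_A$ in terms of Cayley sums, and Casagrande and Di Rocco \cite{CDR} treated the normal $\Q$-factorial case.
For arbitrary singularities, $\delta_{X_A}>0$ forces $A$ to be a Cayley sum of at least two sets \cite{CC}, \cite{Es}, and indeed of $\delta_{X_A}+1$ sets \cite{It}.
This condition is not sufficient, as $\PP^1 \times \PP^1 \subset \PP^3$ shows.
Furukawa and Ito \cite{FI} obtained an exact answer by adding the next notion.

\begin{defn}
The Cayley sum of $A_0,\dots,A_r \subset \Z^m$ is \emph{of join type} if the addition map
$\bigoplus_{i=0}^r \lin{A_i-A_i} \to \Z^m$ is injective.
\end{defn}

Our purpose is to give a short, self-contained proof of their theorem.

\begin{thm}[{\cite[Theorem 1.3]{FI}}]\label{thm_main}
Suppose that $A \subset \Z^n$ is finite and $\lin{A-A}=\Z^n$.
One can choose integers $r,c \geq 0$, non-empty finite sets $A_0,\dots,A_r \subset \Z^{n-r}$ and a surjective homomorphism $p : \Z^{n-r} \to \Z^{n-r-c}$ with the following properties.
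\begin{itemize}
\item[(a)] A $\Z$-affine isomorphism $\theta : \Z^n \to \Z^{n-r} \times \Z^r$ maps $A$ onto $A_0 * \cdots * A_r$.
\item[(b)] The Cayley sum $p(A_0) * \cdots * p(A_r)$ is of join type.
\item[(c)] $\delta_{X_A}=r-c$.
\item[(d)] For every choice $r',c',A'_i,p',\theta'$ with properties {\rm (a), (b), (c)}, one has $r \leq r'$, $c \leq c'$ and
\[
X_{\{0,e_1,\dots,e_r\}} \subset X_{\{0,e_1,\dots,e_{r'}\}} \subset X_{p'(A'_0) * \cdots * p'(A'_{r'})} \subset X_{p(A_0) * \cdots * p(A_r)},
\]
these varieties being placed in $X_A$ by means of $\theta$, $\theta'$ and \eqref{eq_sub}.
\end{itemize}
\end{thm}

The same argument gives their formula for the dual defect and their geometric description.

\begin{cor}[{\cite[Corollary 1.5]{FI}}]\label{cor_max}
For $A$ as above, $\delta_{X_A}$ is the largest value of $r-c$ over all choices with properties {\rm (a)} and {\rm (b)}.
\end{cor}

\begin{thm}[{\cite[Theorem 1.6]{FI}}]\label{thm_geom}
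For $A,r,c$ as in Theorem~\ref{thm_main}, there is a torus equivariant dominant rational map $X_A \dashrightarrow (\Cx)^c$ whose fibers have closures projectively equivalent to a join of $r+1$ non-defective toric varieties.
\end{thm}

The proof in \cite{FI} starts from the linearity of a general contact locus, which comes from projective biduality.
It then shows that a linear subvariety of $X_A$ meeting the torus determines a smallest Cayley structure, a result found independently by Ilten and Zotine \cite{IZ}.
A further lemma on families of subspaces produces $p$.

Another route has recently been completed by Selyanin \cite{Se}.
From the tropical description of $X_A^*$ in \cite{DFS}, Cattani and Dickenstein \cite{CaD} derived a formula for $\delta_{X_A}$ in terms of non-splitting flags in the Gale dual of $A$.
Selyanin proves that it agrees with Corollary~\ref{cor_max}, and that the minimal optimal decomposition is unique.
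He uses Rado's theorem, lemmas on flags from \cite{CC} and \cite{CaD}, and an induction on the rank.
His main objects, a combinatorial comparison of the two formulas and a criterion for optimality, are not pursued here.

The proof below needs none of these tools.
Its one substantial input from algebraic geometry is generic smoothness: over $\C$, the dimension of the image of a morphism equals the rank of its differential at a general point.

\medskip
The idea is to multiply functions on $A$.
Let $W \subset \C^A$ be the space of affine functions and $K=W^{\perp}$ the space of affine relations.
For general $a \in K$, the space
\[
R_a=\{\, g \in W \mid ag \in K \,\}
\]
has dimension $\delta_{X_A}+1$.
Take a general vector $f \in R_a$ depending regularly on $a$.
Differentiating $af \in K$ in a direction $b \in K$ gives
\[
bf+af' \in K .
\]
This relation has two consequences for the algebra $B$ generated by $f$.
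The first is $B \subset W$, which says that the level sets of $f$ are the summands of a Cayley sum.
The second is $BK=K+aB$, which supplies $p$.
Properties (c) and (d) then follow from the rank--nullity theorem.

\medskip
Section~\ref{sec_prelim} translates dual defects and Cayley sums into linear algebra in $\C^A$.
Section~\ref{sec_key} contains the differentiation argument.
Theorem~\ref{thm_main} and Corollary~\ref{cor_max} are proved in Section~\ref{sec_proof}, and Theorem~\ref{thm_geom} in Section~\ref{sec_geom}.

\section{Preliminaries}\label{sec_prelim}

\subsection{Notation and conventions}

Fix a non-empty finite set $A \subset \Z^n$ with $\lin{A-A}=\Z^n$, and put $\delta=\delta_{X_A}$.
``General'' refers to the Zariski topology.

The space $\C^A$ of functions on $A$ is an algebra under pointwise multiplication.
It carries the non-degenerate bilinear form
\[
\pair{x}{y}=\sum_{u \in A} x(u)y(u), \qquad \text{with} \quad \pair{gx}{y}=\pair{x}{gy}.
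\]
For subspaces $E,F \subset \C^A$, let $EF$ be the span of the products $xy$ with $x \in E$ and $y \in F$.
If $E$ is stable under multiplication by $g$, then so is $E^{\perp}$.
A subspace is \emph{rational} if it is spanned by $\Q$-valued functions.
Products, intersections and orthogonal complements of rational subspaces are rational.

Given a partition $A=A^0 \sqcup \dots \sqcup A^r$ into non-empty blocks, its \emph{partition algebra} consists of the functions that are constant on each block.
The indicator functions $\eps_0,\dots,\eps_r$ of the blocks form a basis of it.

Let $W \subset \C^A$ be the space of restrictions of affine functions on $\C^n$, and put $K=W^{\perp}$.
Both are rational.
Since $\lin{A-A}=\Z^n$, an affine function is determined by its restriction to $A$, and it has integer coefficients if this restriction is $\Z$-valued.
In particular $\dim W=n+1$.
For $a \in K$ we set
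\begin{equation}\label{eq_R}
R_a=\ker\big( W \to \C^A/K \ : \ g \mapsto ag \big).
\end{equation}

\subsection{Toric varieties and their duals}

For a surjective $\Z$-affine map $\rho : \Z^n \to \Z^m$, let $W_{\rho} \subset W$ be the space of pull-backs of affine functions on $\C^m$.
It is rational of dimension $m+1$.
By \eqref{eq_sub}, the affine cone over $X_{\rho(A)}$ is the closure of $\exp W_{\rho} \subset \C^A$, the exponential being taken pointwise.
Therefore
\begin{equation}\label{eq_incl}
W_{\rho} \subset W_{\rho'} \quad \Longrightarrow \quad X_{\rho(A)} \subset X_{\rho'(A)} .
\end{equation}

The space $R_a$ is the kernel of the symmetric form $\pair{a}{gh}$ in $g,h \in W$, which is the Hessian of $g \mapsto \pair{a}{\exp g}$ at $0$.
The next lemma is thus the toric case of Katz's dimension formula; see \cite[Chapter 1, \S 5]{GKZ} and \cite{Fo}.
We include the standard proof by the Horn--Kapranov parametrization \cite{Ka}, \cite[Proposition 4.1]{DFS}.

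\begin{lem}\label{lem_dim}
For general $a \in K$, we have $\dim R_a=\delta+1$.
\end{lem}

\begin{proof}
The torus $T=\exp W$ is open and dense in the cone over $X_A$.
Its tangent space at $t$ is $tW$, and $(tW)^{\perp}=t^{-1}K$.
Hence the cone over $X_A^*$, which has dimension $N-\delta$, is the closure of the image of
\[
T \times K \to \C^A \ : \ (t,a) \mapsto ta .
\]
The differential at $(t,a)$ has image $t(K+aW)$.
By \eqref{eq_R}, its rank is $\dim K+\dim W-\dim R_a=N+1-\dim R_a$.
By generic smoothness, this equals $N-\delta$ for general $a$.
\end{proof}

\subsection{Cayley sums and partition algebras}

\begin{defn}
A \emph{Cayley pair} of type $(r,c)$ is a pair $(B,V)$ of subspaces $B \subset V \subset W$ such that $B$ is a partition algebra of dimension $r+1$, the space $V$ is rational of codimension $c$ in $W$, and $BV=V$.
\end{defn}

Given $\theta$ as in (a) and a surjective homomorphism $p : \Z^{n-r} \to \Z^{n-r-c}$, put
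\[
\pi=\pr_2 \circ\, \theta, \qquad \sigma=(p \times \id_{\Z^r}) \circ \theta ,
\]
so that $\pi(A)=\{0,e_1,\dots,e_r\}$ and $\sigma(A)=p(A_0) * \cdots * p(A_r)$.

The following lemma is a change of language.
Gale dual versions appear in \cite[\S 4.1]{CaD} and \cite[\S 3.1.5]{Se}, and the use of subalgebras to detect direct sums is familiar from coding theory \cite[\S 2.3]{MZ}.

\begin{lem}\label{lem_dict}
The Cayley pairs of type $(r,c)$ are exactly the pairs $(W_{\pi},W_{\sigma})$ arising from $\theta$ and $p$ with properties {\rm (a)} and {\rm (b)}.
\end{lem}

\begin{proof}
Take $\theta$ as in (a) and any surjective $p : \Z^{n-r} \to \Z^m$, where $m=n-r-c$.
Then $W_{\pi}$ is the partition algebra with blocks $A^i=A \cap \pi^{-1}(e_i)$, and it lies in $W_{\sigma}$, which has dimension $m+r+1=n+1-c$.
We first check that
\begin{equation}\label{eq_join}
\text{(b)} \quad \Longleftrightarrow \quad W_{\pi}W_{\sigma}=W_{\sigma}.
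\end{equation}
Choose $v_i \in A_i$.
The group $\Z^{n-r} \times \Z^r$ is generated by the subgroups $\lin{A_i-A_i} \times \{0\}$ and the vectors $(v_i-v_0,e_i)$ for $1 \leq i \leq r$, so $\sum_i \lin{A_i-A_i}=\Z^{n-r}$.
Hence the groups $M_i=\lin{p(A_i)-p(A_i)}$ generate $\Z^m$, and (b) means $\sum_i \rk M_i=m$.
On the other hand, $W_{\sigma} \subset W_{\pi}W_{\sigma}=\bigoplus_i \eps_i W_{\sigma}$.
The summand $\eps_i W_{\sigma}$ is isomorphic to the space of affine functions on $p(A_i)$, of dimension $\rk M_i+1$.
Comparing dimensions gives \eqref{eq_join}.

It remains to write a given Cayley pair $(B,V)$ as $(W_{\pi},W_{\sigma})$; property (b) will then hold by \eqref{eq_join}.
The indicator functions $\eps_i \in B \subset W$ are affine with integer coefficients.
Thus $\pi=(\eps_1,\dots,\eps_r)$ is a $\Z$-affine map $\Z^n \to \Z^r$ sending the $i$-th block to $e_i$, and $W_{\pi}=B$.
Its linear part is surjective and therefore splits, so $\pi=\pr_2 \circ\, \theta$ for a $\Z$-affine isomorphism $\theta$ as in (a).
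In the coordinates given by $\theta$, we have $W=L \oplus B$, where $L$ is the space of linear forms on the first factor.
Hence $V=(V \cap L) \oplus B$.
As $V \cap L$ is rational, its forms with integer coefficients make up a direct summand of $\Hom(\Z^{n-r},\Z)$ of rank $n-r-c$.
A basis of this summand defines a surjection $p : \Z^{n-r} \to \Z^{n-r-c}$ with $W_{\sigma}=V$.
\end{proof}

\section{Cayley structure induced from the Hessian kernel}\label{sec_key}

The main step of the proof is the following proposition.

\begin{prop}\label{prop_key}
There is a partition algebra $B$, independent of $a$, such that for general $a \in K$:
\begin{itemize}
\item[(i)] $B$ is the algebra generated by $R_a$;
\item[(ii)] $B \subset W$;
\item[(iii)] $BK=K+aB$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Step 1.}
The matrix of the map in \eqref{eq_R} depends linearly on $a$.
By Cramer's rule, there are a non-empty open set $U \subset K$ and regular maps $f_j : U \to W$ whose values at each $a \in U$ form a basis of $R_a$.
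Put two points $u,v \in A$ in the same block if, for every $j$, the $u$-th and $v$-th coordinates of $f_j$ agree identically on $U$.
Let $B$ be the algebra of this partition.
Then $R_a \subset B$ for all $a \in U$.

Let $f$ be a general linear combination of the $f_j$ with constant coefficients.
If $u$ and $v$ lie in different blocks, the $u$-th and $v$-th coordinates of $f$ are different functions on $U$.
After shrinking $U$, we may therefore assume that each $f(a)$ takes different values on different blocks.
By Lagrange interpolation,
\begin{equation}\label{eq_gen}
B=\C[f(a)] \qquad \text{for all } a \in U .
\end{equation}
Since $f(a) \in R_a \subset B$, this proves (i).

\medskip
\noindent\textbf{Step 2.}
We now write $f$ for $f(a)$.
Given $b \in K$, let $f'=\frac{d}{ds} f(a+sb)\big|_{s=0}$.
As $a$ ranges over $U$, the vectors $f$ and $af$ stay in the fixed linear spaces $B$ and $K$.
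So do their derivatives:
\begin{equation}\label{eq_der}
f' \in B, \qquad bf+af' \in K .
\end{equation}

We claim that $f^k \in W$ on $U$ for all $k \geq 0$.
This is clear for $k=0,1$.
If it holds for some $k \geq 1$, then differentiating and dividing by $k$ gives $f^{k-1}f' \in W$.
Hence
\[
\pair{b}{f^{k+1}}=\pair{bf+af'}{f^k}-\pair{af}{f^{k-1}f'}=0,
\]
because each of the two terms pairs a vector of $K$ with a vector of $W$.
Since $b \in K$ is arbitrary, $f^{k+1} \in K^{\perp}=W$.
The claim follows, and with \eqref{eq_gen} it gives (ii).

\medskip
\noindent\textbf{Step 3.}
Fix $a \in U$.
Letting $b$ vary in \eqref{eq_der}, we get $fK \subset K+aB$.
Also $f \cdot aB \subset aB$.
Thus $K+aB$ is stable under multiplication by $f$, and hence by $B=\C[f]$.
This gives $BK \subset K+aB$.
The reverse inclusion holds because $1 \in B$ and $a \in K$, and (iii) is proved.
\end{proof}

\begin{rem}
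Differentiating a kernel vector of a degenerate Hessian is an old device, going back to Gordan and Noether \cite{GN}.
The passage from $f$ to $f^2$ in Step~2 reflects a familiar fact: every member of a linear space of complex matrices maps the kernel of a member of maximal rank into the image of that member (cf.\ \cite{Fl}).
The partition in Step~1 is the infinitesimal counterpart of the one in \cite[\S 3]{FI}, where monomials are grouped by the hyperplanes they cut on a linear subvariety.
\end{rem}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\subsection{Restatement by Cayley pairs}

We prove the theorem in the following explicit form.

\begin{thm}\label{thm_pairs}
Let $B$ be as in Proposition~\ref{prop_key}, and put $V=(BK)^{\perp}$.
\begin{itemize}
\item[(1)] $(B,V)$ is a Cayley pair, and its type $(r,c)$ satisfies $r-c=\delta$.
\item[(2)] Every Cayley pair $(B',V')$ of type $(r',c')$ satisfies $r'-c' \leq \delta$.
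If equality holds, then $B \subset B' \subset V' \subset V$.
\end{itemize}
\end{thm}

The dimension count in the proof corresponds to \cite[Lemma 4.3 and Proposition 4.6]{FI}.

\begin{proof}
Fix $a \in K$ for which Lemma~\ref{lem_dim} and Proposition~\ref{prop_key} hold.
Let $(B',V')$ be any Cayley pair, of type $(r',c')$.
The space $(V')^{\perp}$ is stable under $B'$ and contains $K$ with codimension $c'$.
So we have a linear map
\begin{equation}\label{eq_mu}
B' \to (V')^{\perp}/K \ : \ g \mapsto ag ,
\end{equation}
whose kernel is $B' \cap R_a$ because $B' \subset W$.
Consequently
\begin{equation}\label{eq_count}
\delta+1=\dim R_a \geq \dim (B' \cap R_a) \geq r'+1-c' .
\end{equation}
If $r'-c'=\delta$, then $R_a \subset B'$, so $B \subset B'$ by Proposition~\ref{prop_key}\,(i).
Then $BK \subset B'K \subset (V')^{\perp}$, that is, $V' \subset V$.
This proves (2).

The space $BK$ is rational, is stable under $B$ and contains $K$.
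Hence $V$ is rational, is stable under $B$ and lies in $W$.
Moreover $B \subset V$: for $g,h \in B$ and $b \in K$, we have $\pair{g}{hb}=\pair{gh}{b}=0$ by Proposition~\ref{prop_key}\,(ii).
Thus $(B,V)$ is a Cayley pair.
For this pair, the first inequality in \eqref{eq_count} is an equality because $R_a \subset B$.
So is the second, because $V^{\perp}=K+aB$ by Proposition~\ref{prop_key}\,(iii), which makes \eqref{eq_mu} surjective.
This proves (1).
\end{proof}

\subsection{Proofs of Theorem \ref{thm_main} and Corollary \ref{cor_max}}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_dict}, the pair $(B,V)$ of Theorem~\ref{thm_pairs} equals $(W_{\pi},W_{\sigma})$ for some $\theta$ and $p$ with properties (a) and (b).
Property (c) is Theorem~\ref{thm_pairs}\,(1).
Any choice $\theta',p'$ with properties (a), (b), (c) gives a Cayley pair $(W_{\pi'},W_{\sigma'})$ with $r'-c'=\delta$.
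By Theorem~\ref{thm_pairs}\,(2),
\[
W_{\pi} \subset W_{\pi'} \subset W_{\sigma'} \subset W_{\sigma} .
\]
Taking dimensions gives $r \leq r'$ and $c \leq c'$, and \eqref{eq_incl} gives the inclusions in (d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_max}]
By Theorem~\ref{thm_pairs}, the largest value of $r-c$ over all Cayley pairs is $\delta$.
Now apply Lemma~\ref{lem_dict}.
\end{proof}

\subsection{An example}

Theorem~\ref{thm_pairs} finds the minimal decomposition from a single kernel $R_a$, with no need to list the Cayley structures of $A$.

\begin{ex}
Consider the set $A=A^0 \sqcup A^1 \sqcup A^2 \subset \Z^6$ from \cite[Example 6.4]{BDR} and \cite[\S 5.3]{FI}, where
\begin{align*}
A^0&=\{0,\ e_5,\ e_6\},\\
A^1&=\{e_1,\ e_2,\ (-1,2,0,0,-2,1)\},\\
A^2&=\{e_3,\ e_4,\ (0,0,-1,2,-2,1)\}.
\end{align*}
The plane $K$ consists of the functions $a$ with values $(s_i,-2s_i,s_i)$ on $A^i$, subject to $s_0+s_1+s_2=0$.
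If no $s_i$ vanishes, $R_a$ consists of the functions with a constant value $\lambda_i$ on each $A^i$ and $\sum_i s_i\lambda_i=0$.
Hence $\delta=1$.
A general element of $R_a$ has three distinct values, so the blocks of $B$ are $A^0,A^1,A^2$ and $r=2$.
The space $BK$ is obtained from $K$ by dropping the condition $s_0+s_1+s_2=0$.
Thus $c=1$, and $\sigma$ is the projection along $e_6-2e_5$.
\end{ex}

\section{Geometric description}\label{sec_geom}

If projective varieties lie in linearly independent subspaces, the affine cone over their join is the product of their affine cones.
The joins in Theorem~\ref{thm_geom} can therefore be read off from the equality $BV=V$.
To see that the factors are non-defective, we apply the main theorem to each of them, a possibility noted in \cite[\S 6.2]{FI}.

\begin{proof}[Proof of Theorem~\ref{thm_geom}]
Let $(B,V)=(W_{\pi},W_{\sigma})$ be as in the proof of Theorem~\ref{thm_main}.
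The kernel of the linear part of $\sigma$ is a direct summand of $\Z^n$ of rank $c$.
It defines a surjection of tori $(\Cx)^n \to (\Cx)^c$, which we view as a rational map on $X_A$.
The closures of the fibers are torus translates of $X_{\sigma(A)}$, hence projectively equivalent to it.
Since $V=\bigoplus_i \eps_i V$, we have
\[
\exp V=\prod_{i=0}^r \exp (V|_{A^i}) \subset \prod_{i=0}^r \C^{A^i} .
\]
Here $V|_{A^i}$ is the pull-back of the space of affine functions on $p(A_i)$ along the surjection $A^i \to p(A_i)$.
So $X_{\sigma(A)}$ is the join of $X_{p(A_0)},\dots,X_{p(A_r)}$.

Fix $i$, and let $d \geq 0$ be the dual defect of $X_{p(A_i)}$.
Theorem~\ref{thm_pairs}\,(1), applied to $p(A_i)$ in the affine lattice it generates, gives a Cayley pair of type $(r_i,c_i)$ with $r_i-c_i=d$.
Pull its two spaces back to $A^i$, extend them by zero, and substitute them for the summands $\C\eps_i \subset B$ and $\eps_i V \subset V$.
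The result is a Cayley pair for $A$ of type $(r+r_i,c+c_i)$.
Theorem~\ref{thm_pairs}\,(2) now gives $\delta+d \leq \delta$, so $d=0$.
\end{proof}

\end{document}
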